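\documentclass[a4paper,twoside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\uh}{\mathbin{\upharpoonright}}

\begin{document}

\title[Cone Avoidance for Perfect Subsets]{A Short Proof of Cone Avoidance for Perfect Subsets of Sets with Positive Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chong, Li, Wang and Yang proved that every tree of positive measure has a perfect subtree which does not compute a given non-computable set. We give a short, self-contained proof based on enumeration operators. The same lemma also yields the known extension to subtrees of positive measure and non-PA degree.
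\end{abstract}

\maketitle

\section{Introduction}

It is hard to code information into all members of a set of positive measure (a \emph{positive} set), since almost no real computes a given non-computable set $X$. Chong, Li, Wang and Yang \cite[Theorem 2.5]{CLWY} showed that coding into all perfect subsets is also impossible: every positive tree, however complicated, has a perfect subtree which does not compute $X$. Their proof uses a variant of Mathias forcing. A condition consists of a finite tree and an infinite reservoir. The cone avoidance basis theorem of Jockusch and Soare \cite{JS} keeps the reservoir from computing $X$, and the Lebesgue Density Theorem restores a density bound above every leaf after each extension.

Patey combined that proof with ideas of Liu \cite{Liu} to separate the existence of perfect subtrees from $\WKL$ (see \cite[Section 3]{CLWY}). Barmpalias and Wang \cite{BW}, again by forcing with trees, obtained positive perfect subtrees which neither compute $X$ nor have PA degree. The avoidance of PA degrees was found independently by Greenberg, Miller and Nies \cite{GMN}. More recently, Wang \cite{Wang} has studied the jumps of such subtrees.

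In Section \ref{s:cone} we prove the theorem of \cite{CLWY} without reservoirs, a basis theorem or the density theorem. The point is that a search for finite pieces of a tree $P$ uses only the information that certain strings belong to $P$. Such a search is an enumeration operator, and removing nodes from $P$ can only shrink its output. All the measure theory can therefore be done in advance, by a greedy pruning which does not involve $X$ and has no finite part to preserve. What remains is a plain finite extension argument which does not involve measure. In Section \ref{s:RevMath}, which is not needed for the main proof, we show that the same pruning gives the theorem of Barmpalias and Wang.

Several of the ingredients are old. Making an operator partial whenever possible is the idea of Medvedev's construction of a quasi-minimal enumeration degree \cite{Medvedev}. The finite extension argument is that of Selman's theorem \cite{Selman}, adapted to trees. For its use in avoiding PA degrees, compare Ravishankar \cite[Theorem 4.10]{Ravishankar}, which relies on a lemma of J.~Miller. Effectively closed classes of large trees, and intersections of large trees, already appear in \cite{CLWY}, and overlaying two witnesses to force divergence is familiar from \cite{Liu}. Our contribution is Lemma \ref{lem:prune} and the reduction of the theorem to it.

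Our notation is as follows. A \emph{tree} is a subset of $2^{<\omega}$ closed under initial segments, and it may have leaves. For a tree $S$, let $S \uh l = S \cap 2^{\leq l}$, and let $N_l(S)$ be the clopen set of reals whose initial segment of length $l$ is in $S$. The sets $N_l(S)$ decrease to the set $[S]$ of paths of $S$. We call $S$ \emph{positive} if $\mu([S]) > 0$, where $\mu$ is the uniform measure, and \emph{perfect} if $S$ is non-empty and each of its nodes has two incomparable extensions in $S$.

A \emph{stump of height $l$} is a non-empty finite tree $E$ whose leaves all have length $l$. A stump $E'$ \emph{end-extends} $E$ if $E' \uh l = E$. We write $\Phi_e(E;n)\downarrow = i$ if the $e$-th Turing functional, with oracle $E$ and input $n$, outputs $i$ after asking only about strings of length at most $l$.

\section{Cone Avoidance for Perfect Subsets of Positive Sets}\label{s:cone}

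By an \emph{enumeration operator} we mean a c.e.\ set $\Gamma$ of triples $(n,i,E)$, where $n \in \omega$, $i < 2$ and $E$ is a finite set of strings. For a tree $S$, let
$$
    \Gamma(S) = \{(n,i): (n,i,E) \in \Gamma \text{ for some } E \subseteq S\}.
$$
Thus $S \subseteq S'$ implies $\Gamma(S) \subseteq \Gamma(S')$. A set $R \subseteq \omega \times 2$ is \emph{total} if for every $n$ it contains at least one of $(n,0)$ and $(n,1)$.

We prune a positive tree by making each operator non-total whenever this costs little measure. An operator which survives is total on every nearby tree, and compactness then removes the need for an oracle.

\begin{lemma}\label{lem:prune}
Let $T$ be a positive tree and $\epsilon > 0$. Then $T$ has a perfect subtree $P$, with $\mu([P]) > \mu([T]) - \epsilon$, such that for every enumeration operator $\Gamma$, if $\Gamma(P)$ is total then it contains the graph of a computable function $f: \omega \to 2$.
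\end{lemma}

\begin{proof}
We may assume that $\epsilon$ is rational and less than $\mu([T])$. List the enumeration operators as $(\Gamma_e: e \in \omega)$, and let $\epsilon_e = 4^{-e-1}\epsilon$ and $T_0 = T$. If $T_e$ has a subtree $S$ such that $\mu([T_e] \setminus [S]) \leq \epsilon_e$ and $\Gamma_e(S)$ is not total, let $T_{e+1}$ be such an $S$. Otherwise let $T_{e+1} = T_e$. Put $C = \bigcap_e [T_e]$, so that $\mu(C) \geq \mu([T]) - \epsilon/3 > 0$, and let
$$
    P = \{\sigma: \text{the members of } C \text{ extending } \sigma \text{ form a positive set}\}.
$$
Then $P \subseteq T_e$ for all $e$, and $C \setminus [P]$ is a countable union of null sets. Since points are null, $P$ is perfect.

Suppose that $\Gamma_e(P)$ is total. Then so is $\Gamma_e(T_{e+1})$, so no suitable $S$ existed at step $e$. Hence
\begin{equation}\label{eq:stable}
    \Gamma_e(S) \text{ is total for every tree } S \subseteq T_e \text{ with } \mu([T_e] \setminus [S]) \leq \epsilon_e,
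\end{equation}
and $\mu([T_e] \setminus [P]) \leq \sum_{j > e} \epsilon_j = \epsilon_e/3$. Choose a clopen set $B \supseteq [T_e]$ with $\mu(B \setminus [T_e]) \leq \epsilon_e/6$, and let
$$
    \mathcal{U} = \{S: S \text{ is a tree and } \mu(B \setminus [S]) \leq \epsilon_e/2\}, \qquad R = \bigcap_{S \in \mathcal{U}} \Gamma_e(S).
$$
As $P \in \mathcal{U}$, we have $R \subseteq \Gamma_e(P)$.

The set $R$ is total. Otherwise there are $n$ and $S_0, S_1 \in \mathcal{U}$ with $(n,i) \notin \Gamma_e(S_i)$ for $i < 2$, and the tree $T_e \cap S_0 \cap S_1$ contradicts \eqref{eq:stable}.

The set $R$ is c.e. Indeed, a tree $S$ is in $\mathcal{U}$ iff $\mu(B \setminus N_l(S)) \leq \epsilon_e/2$ for all $l$, so $\mathcal{U}$ is a $\Pi^0_1$ class of subsets of $2^{<\omega}$. Now $(n,i) \in R$ iff the $\Pi^0_1$ class $\{S \in \mathcal{U}: (n,i) \notin \Gamma_e(S)\}$ is empty, and by compactness this is a $\Sigma^0_1$ property of $(n,i)$.

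So we may let $f(n)$ be the first $i$ for which $(n,i)$ is enumerated into $R$.
\end{proof}

\begin{theorem}[Chong, Li, Wang and Yang]\label{thm:main}
If $T$ is a positive tree and $X$ is a non-computable set, then $T$ has a perfect subtree $Q$ with $X \not\leq_T Q$.
\end{theorem}

\begin{proof}
Take $P \subseteq T$ from Lemma \ref{lem:prune}. We define stumps $E_e \subseteq P$, each end-extending the previous one. Let $E_0$ consist of the empty string. Given $E_e$, consider the enumeration operator
$$
    \Gamma = \{(n,i,E): E \text{ is a stump end-extending } E_e \text{ and } \Phi_e(E;n)\downarrow = i < 2\}.
$$

\emph{Case 1.} If $\Gamma(P)$ is not total, let $E = E_e$.

\emph{Case 2.} If $\Gamma(P)$ is total, it contains the graph of a computable $f: \omega \to 2$. Choose $n$ with $f(n) \neq X(n)$, and then $E \subseteq P$ with $(n,f(n),E) \in \Gamma$.

In either case, as $P$ is perfect, we can end-extend $E$ to a stump $E_{e+1} \subseteq P$ in which every leaf of $E$ has two incomparable extensions.

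Then $Q = \bigcup_e E_e$ is a perfect subtree of $T$. If Case 2 holds for $e$, then $\Phi_e(Q;n) = f(n) \neq X(n)$. If Case 1 holds, then $\Phi_e(Q)$ is not a total $\{0,1\}$-valued function, because any computation $\Phi_e(Q;n)\downarrow = i < 2$ puts $(n,i)$ into $\Gamma(P)$ by way of the stump $Q \uh l$ for large $l$. Hence $X \not\leq_T Q$.
\end{proof}

\begin{corollary}
If $X$ is non-computable, then every positive set has a non-empty perfect subset whose tree of initial segments does not compute $X$.
\end{corollary}

\begin{proof}
By inner regularity, the given set contains $[T]$ for some positive tree $T$. Take $[Q]$, where $Q$ is given by Theorem \ref{thm:main}.
\end{proof}

\section{Positive Subtrees and Reverse Mathematics}\label{s:RevMath}

Recall that a set has \emph{PA degree} iff it computes a function $g: \omega \to 2$ with $g(n) \neq \Phi_n(n)$ whenever $\Phi_n(n)\downarrow$. In Case 2 above we were free to choose $n$, so we could equally have arranged that $f(n) = \Phi_n(n)$. This already gives a perfect subtree not of PA degree. To make the subtree positive, we only need to restrict the search to stumps of large measure. For a stump $E$ of height $l$, write $N(E) = N_l(E)$.

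The following is the theorem of Barmpalias and Wang \cite{BW} (see also \cite{GMN}), in a form suited to iteration.

\begin{theorem}\label{thm:positive}
Suppose that $Z$ neither computes $X$ nor has PA degree, $T$ is a tree and $0 < \delta < \mu([T])$. Then $T$ has a perfect subtree $Q$ such that $\mu([Q]) \geq \delta$ and $Z \oplus Q$ neither computes $X$ nor has PA degree.
\end{theorem}

\begin{proof}
The proof of Lemma \ref{lem:prune} applies unchanged to $Z$-c.e.\ operators, and then gives $Z$-computable functions $f$. Take $P \subseteq T$ from this version of the lemma, with $\mu([P]) > \delta$. We define stumps $E_s \subseteq P$, each end-extending the previous one, and numbers $\delta = \delta_0 \leq \delta_1 \leq \cdots$ such that
\begin{equation}\label{eq:large}
    \mu([P] \cap N(E_s)) > \delta_s.
\end{equation}
Let $E_0$ consist of the empty string.

At stage $s \in \{2e, 2e+1\}$, fix a rational $r$ with $\delta_s < r < \mu([P] \cap N(E_s))$. Let $D$ be the stump formed by the nodes of $P \uh l$ which are comparable with a leaf of $E_s$. As $l$ grows, $N(D)$ decreases to $[P] \cap N(E_s)$. So we can take $l$ large enough that every leaf of $E_s$ has two incomparable extensions in $D$ and
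$$
    \mu(N(D) \setminus [P]) < r - \delta_s.
$$
Let $\Gamma$ be the $Z$-c.e.\ set of triples $(n,i,E)$ such that $E$ is a stump end-extending $D$, $\mu(N(E)) \geq r$ and $\Phi_e(Z \oplus E; n)\downarrow = i < 2$.

\emph{Case 1.} If $\Gamma(P)$ is not total, let $E_{s+1} = D$ and $\delta_{s+1} = r$. The choice of $r$ preserves \eqref{eq:large}.

\emph{Case 2.} If $\Gamma(P)$ is total, it contains the graph of a $Z$-computable $f: \omega \to 2$. By the assumptions on $Z$, we can choose $n$ with $f(n) \neq X(n)$ if $s$ is even, and with $f(n) = \Phi_n(n)\downarrow$ if $s$ is odd. Take $E_{s+1} \subseteq P$ with $(n,f(n),E_{s+1}) \in \Gamma$, and let $\delta_{s+1} = \delta_s$. Then \eqref{eq:large} is preserved, since
$$
    \mu([P] \cap N(E_{s+1})) \geq r - \mu(N(D) \setminus [P]) > \delta_s.
$$

The tree $Q = \bigcup_s E_s$ is perfect, and $\mu([Q]) = \lim_s \mu(N(E_s)) \geq \sup_s \delta_s$. If Case 1 holds at stage $2e$ or $2e+1$, then $\mu(N(Q \uh l)) \geq r$ for all $l$, where $r$ is the rational of that stage. As in Theorem \ref{thm:main}, $\Phi_e(Z \oplus Q)$ is then not a total $\{0,1\}$-valued function. If Case 2 holds at both stages, then $\Phi_e(Z \oplus Q)$ differs from $X$ and agrees with $\Phi_n(n)$ at some $n$.
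\end{proof}

\begin{corollary}[\cite{BW}; see also \cite{GMN}]
For every non-computable $X$ there is an $\omega$-model of $\RCA$ which omits $X$, does not satisfy $\WKL$, and in which every positive tree has a positive perfect subtree.
\end{corollary}

\begin{proof}
Starting from $Z_0 = \emptyset$, apply Theorem \ref{thm:positive} repeatedly to obtain sets $Z_{k+1} = Z_k \oplus Q_k$ which neither compute $X$ nor have PA degree. Arrange that every positive tree computable in some $Z_k$ is eventually treated. The sets computable in some $Z_k$ form the required model, as every $\omega$-model of $\WKL$ contains a set of PA degree.
\end{proof}

\section{Questions}

Chong, Li, Wang and Yang observed that their use of the density theorem obstructs carrying out their proof without $I\Sigma^0_2$ \cite[Section 3]{CLWY}. Our argument is given in the standard model, and it still approximates $[T_e]$ by a clopen set to a prescribed accuracy, so we do not claim to remove that obstruction. The approximation is, however, now confined to a single lemma.

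\begin{question}
Is there a version of Lemma \ref{lem:prune} for positive $\emptyset'$-computable trees which holds in countable models of $B\Sigma_2 + \neg I\Sigma_2$?
\end{question}

\end{document}
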